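\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{df}[prop]{Definition}
\newenvironment{lmn}[1]{\par\medskip\noindent{\bf Lemma #1.} \it}{\par\medskip}

\begin{document}

\title{Hyperbolic polyhedra of large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V_n$ be the supremum of the volumes of the convex polyhedra with $n$ vertices in hyperbolic 3-space, and let $v$ be the volume of the regular ideal tetrahedron. It is known that $V_n=2vn+O(\log n)$, an estimate which goes back to Sleator, Tarjan and Thurston. We prove that
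$$V_n=2vn-\frac{11\pi}{10}\log n+O(1).$$

We also describe the ideal polyhedra whose volume is within a constant of $V_n$. They have a bounded number of vertices of degree other than six. These vertices form twelve distant groups, each with the curvature of one vertex of degree five, and possibly some groups of total curvature zero.

The proof uses the concavity of the volume of an ideal tetrahedron as a function of its angles, and a process of growing balls on a flat surface with cone points.

\bigskip
\begin{center}{\bf R\'esum\'e}\end{center}

Nous montrons que la borne sup\'erieure des volumes des poly\`edres hyperboliques convexes \`a $n$ sommets vaut $2vn-\frac{11\pi}{10}\log n+O(1)$, o\`u $v$ d\'esigne le volume du t\'etra\`edre id\'eal r\'egulier. Nous d\'ecrivons aussi la combinatoire des poly\`edres id\'eaux qui atteignent cette valeur \`a une constante pr\`es.
\end{abstract}

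\tableofcontents

\paragraph{The maximal volume problem}

An {\bf ideal polyhedron} is the convex hull of a finite subset of $\partial_\infty H^3$ which is not contained in a circle. Among tetrahedra, the regular ideal one has the largest volume, $v=1.0149\ldots$ (see \cite{milnor}). We consider the same question for polyhedra with many vertices.

\begin{df}
For $n\geq 4$, $V_n$ is the supremum of the volumes of the ideal polyhedra with $n$ vertices.
\end{df}

The sequence $V_n$ is non-decreasing. Allowing finite vertices would not change it, since pushing the vertices to infinity along rays from an interior point enlarges the convex hull.

The problem appears in the work of Sleator, Tarjan and Thurston \cite{stt} on the rotation distance between binary trees. A polyhedron of volume $V$ cannot be cut into fewer than $V/v$ tetrahedra, so polyhedra of large volume give combinatorial lower bounds. Coning from a vertex of degree at least six shows that $V_n\leq(2n-10)v$ for $n\geq 13$. In the other direction, they mapped subdivided icosahedra conformally to the sphere at infinity, and obtained volumes $2vn-O(\log n)$. A proof that $V_n=2vn+O(\log n)$ for all $n$ is given in the recent paper \cite[Theorem 3]{random}. Abrosimov and Ogarko \cite{ao} have determined the extremal polyhedra for $8\leq n\leq 12$.

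These results place $2vn-V_n$ between a constant and a multiple of $\log n$. To our knowledge, it was not known whether this difference is bounded. We determine it up to a bounded error.

\begin{thm}\label{tm:main}
As $n\to\infty$,
$$V_n=2vn-\frac{11\pi}{10}\log n+O(1).$$
\end{thm}

\paragraph{The extremal polyhedra}

The proof also describes the polyhedra of nearly maximal volume. It is convenient to use the flat metric attached to a triangulation, as in \cite{shapes}.

\begin{df}
Let $T$ be a triangulation of the sphere. Its {\bf equilateral surface} $X$ is obtained by making each triangle a Euclidean equilateral triangle of side $1$. The {\bf charge} of a vertex $i$ is $q_i=6-\deg i$. The charge $q(A)$ of a set $A$ of vertices is the sum of the charges of its elements.
\end{df}

The curvature of $X$ at $i$ is $\pi q_i/3$, and the total charge is $12$.

\begin{thm}\label{tm:shape}
For each $E\geq0$ there is a constant $K$ with the following property. Let $P$ be an ideal polyhedron with $n\geq K$ vertices and $\vol(P)\geq V_n-E$. Then $\partial P$ can be triangulated by adding at most $K$ diagonals to its faces, in such a way that:
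\begin{itemize}
\item at most $K$ vertices have degree different from $6$;
\item these vertices can be divided into groups of diameter at most $K$ in the equilateral surface, twelve of charge $1$ and the others of charge $0$;
\item the twelve groups of charge $1$ are at distance at least $\sqrt n/K$ from each other.
\end{itemize}
\end{thm}

\paragraph{Outline of the proof}

Throughout, $c$, $c_0$, $c_1$ and $C$ are positive absolute constants, and $c$ and $C$ may change from line to line.

Let $P$ be an ideal polyhedron with $n$ vertices. Its {\bf deficit} is
$$D(P)=(2n-4)v-\vol(P).$$
In section 1 we choose a vertex $p$, triangulate $\partial P$, and write the deficit as a sum over the triangles. We also define a set $Z$ of singular vertices, which contains $p$ and all the vertices of non-zero charge. Let $N$ be the sum of the degrees of the singular vertices. For a Lipschitz function $u$ on the equilateral surface $X$, set
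$$J(u)=\frac{\pi}{3}\sum_{z\in Z}q_z\,u(z)-4\pi u(p)-\int_X|\nabla u|^2 .$$

The volume of an ideal tetrahedron is a concave function of its angles \cite{rivin}, and the Hessian of its Legendre transform is a discrete Dirichlet energy (see \cite{bps}). This leads to the following inequality.

\begin{lmn}{\ref{lm:dual}}
If $u$ is Lipschitz and is constant on the ball $B(z,2)$ for each $z\in Z$, then
$$D(P)\geq c_1N+J(u)-C\int_X|\nabla u|^3 .$$
\end{lmn}

The main step is to find a good function $u$ on a surface about which nothing is known in advance. We adapt the ball construction introduced by Jerrard \cite{jerrard} and Sandier \cite{sandier} for Ginzburg--Landau vortices. Here the charges also curve the surface on which the balls grow. We therefore keep track of perimeters instead of radii, and control them by the Gauss--Bonnet formula.

\begin{lmn}{\ref{lm:growth}}
For each $R\geq2$ there is a Lipschitz function $u$, constant on $B(z,R)$ for each $z\in Z$, such that
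$$J(u)\geq\frac{11\pi}{10}\log\frac{n}{R^2N^2}-C,\qquad \int_X|\nabla u|^3\leq \frac{CN}{R}.$$
\end{lmn}

If $R$ is a large constant, the term $c_1N$ absorbs both losses, and the upper bound on $V_n$ follows. For the lower bound we place the vertices by a conformal map, as in \cite{stt}. We use truncated tetrahedra instead of icosahedra, because their numbers of vertices leave only bounded gaps.

\begin{lmn}{\ref{lm:examples}}
For all $n\geq4$, $V_n\geq 2vn-\frac{11\pi}{10}\log n-C$.
\end{lmn}

\section{The deficit}

\paragraph{Ideal tetrahedra}

We work in the upper half-space model. Consider an ideal tetrahedron with one vertex at $\infty$, whose other vertices form a Euclidean triangle with angles $\alpha_1,\alpha_2,\alpha_3$. Its volume is
$$\Lambda(\alpha_1)+\Lambda(\alpha_2)+\Lambda(\alpha_3),\qquad \Lambda(\theta)=-\int_0^\theta\log|2\sin x|\,dx,$$
see \cite{milnor}. This function is continuous on the closed simplex $\{\alpha_i\geq0,\ \sum\alpha_i=\pi\}$ and strictly concave in its interior \cite{rivin}. Its maximum $v$ is attained only at the center. Write $\alpha_i=\pi/3+\delta_i$ and
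$$\Phi(\delta)=v-\sum_{i=1}^3\Lambda(\pi/3+\delta_i).$$
Since $\Lambda''(\pi/3)=-1/\sqrt3$ and $\sum\delta_i=0$,
\begin{equation}\label{eq:taylor}
\Phi(\delta)=\frac{|\delta|^2}{2\sqrt3}+O(|\delta|^3).
\end{equation}
By compactness, (\ref{eq:taylor}) holds on the whole simplex, and so does an inequality $\Phi(\delta)\geq c_0|\delta|^2$.

\begin{prop}\label{pr:legendre}
For all such $\delta$ and all $x\in\R^3$,
$$\Phi(\delta)\geq \delta\cdot x-\frac{\sqrt3}{2}|x|^2-C|x|^3 .$$
\end{prop}

\begin{proof}
If $|\delta|\geq|x|/c_0$, then $\Phi(\delta)\geq c_0|\delta|^2\geq\delta\cdot x$. Otherwise the error in (\ref{eq:taylor}) is $O(|x|^3)$, and we use $\delta\cdot x\leq\frac{1}{2\sqrt3}|\delta|^2+\frac{\sqrt3}{2}|x|^2$.
\end{proof}

\paragraph{The angles of an ideal polyhedron}

Until the end of section 4 we fix an ideal polyhedron $P$ with $n$ vertices, and a vertex $p$, which we place at $\infty$. We triangulate the faces by diagonals, using the diagonals issued from $p$ in the faces which contain $p$. This gives a triangulation $T$ of the sphere with $2n-4$ triangles. Let $X$ be its equilateral surface.

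The triangles which do not contain $p$ project vertically to Euclidean triangles, which tile a convex polygon $\Pi\subset\C$. The cones from $p$ over these triangles tile $P$. For such a triangle $t$, let $\alpha_{t,i}$ be the Euclidean angle at its vertex $i$.

The neighbors of $p$ are the vertices lying on $\partial\Pi$. Let $\epsilon_i\in[0,\pi)$ be the exterior angle of $\Pi$ at such a vertex, so that $\sum\epsilon_i=2\pi$. To a triangle $t=(p,i,j)$ we assign the numbers
$$\alpha_{t,i}=\frac{\pi+\epsilon_i}{2},\qquad\alpha_{t,j}=\frac{\pi+\epsilon_j}{2},\qquad\alpha_{t,p}=-\frac{\epsilon_i+\epsilon_j}{2}.$$
The angles now add up to $\pi$ in each triangle, to $2\pi$ around each vertex other than $p$, and to $-2\pi$ around $p$.

Set $\delta_{t,i}=\alpha_{t,i}-\pi/3$. Also set $m_i=q_i$ for $i\neq p$, and $m_p=q_p-12$. Then
\begin{equation}\label{eq:sums}
\sum_{i\in t}\delta_{t,i}=0,\qquad\sum_{t\ni i}\delta_{t,i}=\frac{\pi}{3}m_i .
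\end{equation}
Let $D_t=\Phi(\delta_t)$ if $p\notin t$, and $D_t=v$ if $p\in t$. Then $D(P)=\sum_tD_t$. All the $\delta_{t,i}$ are bounded, so after decreasing $c_0$ we have $D_t\geq c_0|\delta_t|^2$ for every triangle $t$.

\paragraph{Singular vertices}

\begin{df}
A vertex is {\bf singular} if it is $p$, or has non-zero charge, or belongs to a triangle $t\not\ni p$ with an angle $\alpha_{t,i}\geq\pi/2$. We call $Z$ the set of singular vertices and $T_Z$ the set of triangles with a vertex in $Z$. We set $N=\sum_{z\in Z}\deg z$.
\end{df}

Note that $m_i=0$ for $i\notin Z$, and that $J(u)=\frac{\pi}{3}\sum_{z\in Z} m_zu(z)-\int_X|\nabla u|^2$.

\begin{prop}\label{pr:core}
We have $\sum_{t\in T_Z}D_t\geq c_1N$. Moreover, at most $N$ edges of $T$ are diagonals of faces of $P$.
\end{prop}

\begin{proof}
Each triangle has three vertices, so for the first claim it is enough to show that $\sum_{t\ni z}D_t\geq c\deg z$ for each $z\in Z$. This is clear for $z=p$. If $z\neq p$ and $q_z\neq0$, then $|q_z|\geq(\deg z)/7$. By (\ref{eq:sums}) and the Cauchy--Schwarz inequality,
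$$\sum_{t\ni z}\delta_{t,z}^2\geq\frac{\pi^2q_z^2}{9\deg z}\geq\Big(\frac{\pi}{21}\Big)^2\deg z .$$
In the remaining case, $\deg z=6$ and $z$ belongs to a triangle with $|\delta_t|\geq\pi/6$.

Now consider a diagonal of a face which does not contain $p$. The two adjacent Euclidean triangles are inscribed in the same circle, so their angles opposite to the diagonal add up to $\pi$. One of these angles is at least $\pi/2$, so the ends of the diagonal are singular. The other diagonals end at $p$. Thus each diagonal has an end in $Z$.
\end{proof}

\section{Test functions}

\paragraph{Averages}

For each vertex $i$, let $H_i\subset X$ be its star in the barycentric subdivision of $T$. It is contained in the closed ball of radius $1/\sqrt3$ about $i$. If $\deg i=6$, it is a regular hexagon of area $\sqrt3/2$. Averaging over these cells turns a function on $X$ into a function on the vertices, without increasing the energy.

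\begin{prop}\label{pr:average}
Let $u$ be Lipschitz and constant on $B(z,2)$ for each $z\in Z$. Let $U_i$ be the mean of $u$ on $H_i$. Then $U_i=u(z)$ if $i$ is equal or adjacent to $z\in Z$. For $k=2,3$,
$$\sum_{ij}|U_i-U_j|^k\leq\sqrt3\int_X|\nabla u|^k,$$
where the sum is over the unoriented edges of $T$.
\end{prop}

\begin{proof}
The first claim holds because $1+1/\sqrt3<2$. Only the edges with both ends outside $Z$ therefore contribute to the sum.

Let $e$ be such an edge, oriented from $i$ to $j$. The stars of $i$ and $j$ develop together onto a piece of the regular triangular lattice. This piece contains the translates $H_i+se$, $0\leq s\leq1$, and $H_i+e=H_j$. By Jensen's inequality,
$$|U_j-U_i|^k\leq\frac{2}{\sqrt3}\int_0^1\int_{H_i+se}|\partial_eu|^k\,dA\,ds .$$

At each point $x$ other than a vertex there are six unit vectors $w$ parallel to the sides of the triangles. Fix $s$. For almost every $x$, and each $w$, there is at most one oriented edge $e$ such that $x\in H_i+se$ and $e$ has direction $w$ at $x$. Indeed, moving from $x$ by the distance $s$ in the direction $-w$ determines the cell $H_i$, and then $e$. Summing over the oriented edges gives
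$$2\sum_{ij}|U_i-U_j|^k\leq\frac{2}{\sqrt3}\int_X\sum_w|\partial_wu|^k .$$
Finally $\sum_w|\partial_wu|^2=3|\nabla u|^2$, and hence $\sum_w|\partial_wu|^3\leq3|\nabla u|^3$.
\end{proof}

\paragraph{The dual inequality}

\begin{lemma}\label{lm:dual}
If $u$ is Lipschitz and is constant on the ball $B(z,2)$ for each $z\in Z$, then
$$D(P)\geq c_1N+J(u)-C\int_X|\nabla u|^3 .$$
\end{lemma}

\begin{proof}
For each triangle $t$, let $x_t\in\R^3$ be the vector of the values of $U$ at its vertices, minus their mean. Then $|x_t|^2=\frac13\sum_{ij\subset t}|U_i-U_j|^2$, and $x_t=0$ for $t\in T_Z$. By (\ref{eq:sums}),
$$\sum_{t\notin T_Z}\delta_t\cdot x_t=\sum_t\sum_{i\in t}\delta_{t,i}U_i=\frac{\pi}{3}\sum_{z\in Z}m_zu(z).$$
The triangles outside $T_Z$ do not contain $p$, so proposition \ref{pr:legendre} applies to them. Since each edge lies in two triangles,
$$\sum_{t\notin T_Z}D_t\geq\frac{\pi}{3}\sum_{z\in Z}m_zu(z)-\frac{1}{\sqrt3}\sum_{ij}|U_i-U_j|^2-C\sum_{ij}|U_i-U_j|^3 .$$
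By proposition \ref{pr:average}, the right-hand side is at least $J(u)-C\int_X|\nabla u|^3$. By proposition \ref{pr:core}, the triangles of $T_Z$ contribute at least $c_1N$ in addition.
\end{proof}

\section{Parallel sets}

\paragraph{Clusters}

For a compact set $\Omega\subset X$, let $\Omega^t$ be the set of points at distance at most $t$ from $\Omega$. The {\bf perimeter} of $\Omega$ is
$$L(\Omega)=\limsup_{t\to0^+}\frac{\area(\Omega^t\setminus\Omega)}{t}.$$
It follows from the definition that $L(\Omega\cup\Omega')\leq L(\Omega)+L(\Omega')$.

\begin{df}
A {\bf cluster} is a connected set $\Omega$ which is a union of closed balls $\overline B(z,r_z)$, $r_z>0$, one for each $z\in\Omega\cap Z$. We write $q(\Omega)$ and $m(\Omega)$ for the sums of the $q_z$ and of the $m_z$ over $\Omega\cap Z$.
\end{df}

The set $\Omega^t$ is then obtained by adding $t$ to all the radii.

\paragraph{The growth of the perimeter}

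The next proposition is a form of the classical inequality of Fiala \cite{fiala} and Hartman \cite{hartman} for parallel curves. Polyhedral surfaces are treated in \cite[Chapter 1]{bz}. We include the argument in the case we need.

\begin{prop}\label{pr:parallel}
Let $\Omega$ be a cluster. Suppose that $\Omega^\tau\neq X$ and $\Omega^\tau\cap Z=\Omega\cap Z$. Then, for $0\leq t\leq\tau$,
$$\area(\Omega^t\setminus\Omega)=\int_0^tL(\Omega^s)\,ds,\qquad L(\Omega^t)\leq L(\Omega)+\frac{\pi}{3}\big(6-q(\Omega)\big)\,t .$$
\end{prop}

\begin{proof}
The hypothesis still holds for some $\tau'>\tau$. Let $A=\Omega\cap Z$ and $h(x)=\min_{z\in A}(d(x,z)-r_z)$, so that $\Omega^t=\{h\leq t\}$. Since $h$ is 1-Lipschitz, replacing each $r_z$ by $-h(z)$ does not change $h$. We make this replacement.

Call {\it ray} a straight segment which starts at some $z\in A$, contains no other singular vertex, and along which $h$ increases at unit speed. Each point $x$ with $0<h(x)<\tau'$ lies on a ray: take a shortest path realizing $h(x)$, and keep the part after its last singular vertex. Two distinct maximal rays have no common interior point, since a crossing would give a shortcut. The endpoints of the maximal rays form a null set, by Fubini's theorem in polar coordinates.

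Let $\theta_z(t)$ be the measure of the set of directions at $z$ in which there is a ray longer than $r_z+t$. This function is non-increasing and right-continuous. Computing areas in polar coordinates gives the first formula, together with
\begin{equation}\label{eq:polar}
L(\Omega^t)=\sum_{z\in A}(r_z+t)\,\theta_z(t).
\end{equation}
In particular $L(\Omega^t)$ is right-continuous and has no upward jump.

Identify a triangle of $X$ with a triangle of the planar lattice. A ray ending in it develops to a segment of bounded length which starts at a lattice point. Thus, where $0<h<\tau'$, the function $h$ is a continuous selection among finitely many functions $|x-w|-r_z$. In particular it is semi-algebraic in each triangle. Outside a finite set of values of $t$, it follows that $\Omega^t$ is a surface bounded by disjoint simple curves without cusps, made of finitely many circular arcs which vary smoothly with $t$. Their total length is $L(\Omega^t)$.

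Since $\Omega^t$ is a union of balls, its interior angles have the form $\pi+\vartheta_j$ with $0\leq\vartheta_j<\pi$. Let $\kappa$ be the curvature of the arcs. The first variation of length and the Gauss--Bonnet formula give
$$\frac{d}{dt}L(\Omega^t)=\int_{\partial\Omega^t}\kappa-\sum_j2\tan\frac{\vartheta_j}{2}\leq\int_{\partial\Omega^t}\kappa-\sum_j\vartheta_j=2\pi\chi(\Omega^t)-\frac{\pi}{3}q(\Omega).$$
The surface $\Omega^t$ is connected and has non-empty boundary, so $\chi(\Omega^t)\leq1$. Integrating gives the result.
\end{proof}

\section{Growing clusters}

\paragraph{The initial state}

Fix $R\geq2$. We shall let a family of disjoint clusters covering $Z$ grow until it fills $X$. Each cluster $\Omega$ carries a number $\ell_\Omega\geq L(\Omega)$, called its {\bf budget}.

The initial clusters are the connected components of $\bigcup_{z\in Z}\overline B(z,R)$, with budgets
$$\ell_\Omega=\frac{\pi R}{3}\sum_{z\in\Omega\cap Z}\deg z .$$
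The cone angle at $z$ is $\frac{\pi}{3}\deg z$, so $L(\Omega)\leq\ell_\Omega$ by (\ref{eq:polar}). Each budget is at least $R$, and their sum is $\ell_0=\pi RN/3$. In polar coordinates about the nearest singular vertex, we also see that the initial clusters have total area at most $R\ell_0/2\leq\ell_0^2$.

\paragraph{The rules}

At each moment, let $\Omega_*$ be the cluster containing $p$, and let $Q=q(\Omega_*)$. Thus $m(\Omega_*)=Q-12$, while $m(\Omega)=q(\Omega)$ for the other clusters. The process has a clock $s$, which starts at $0$, and it consists of phases of two kinds.

If $Q\neq12$, the phase is a {\bf run}. The following clusters are {\bf active}, and each is given two parameters $k_\Omega$ and $a_\Omega$.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|c|}
\hline
Active cluster & $k_\Omega$ & $a_\Omega$\\
\hline\hline
$\Omega\neq\Omega_*$, if $q(\Omega)\geq1$ & $5\pi/3$ & $1/10$\\
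\hline
$\Omega_*$, if $-120\leq Q\leq5$ & $\frac{\pi}{3}(6-Q)$ & $\frac{Q-12}{2(6-Q)}$\\
\hline
$\Omega_*$, if $Q\geq6$ and $Q\neq12$ & $1/64$ & $8\operatorname{sign}(Q-12)$\\
\hline
\end{tabular}
\end{center}

The parameters take finitely many values, and in all cases
\begin{equation}\label{eq:k}
k_\Omega\geq\frac{\pi}{3}\big(6-q(\Omega)\big),\qquad k_\Omega\geq\frac1{64}.
\end{equation}
There is at least one active cluster, because the total charge is $12$. During a run the clock advances. The budget of each active cluster follows $d\ell_\Omega/ds=\ell_\Omega$, and all its radii increase at speed $\ell_\Omega/k_\Omega$. The other clusters and their budgets do not change.

If $Q=12$, the phase is a {\bf pause}. The clock is stopped and the budgets are fixed. All the radii of $\Omega_*$ increase at the same rate, and the other clusters do not move.

A phase ends as soon as two clusters touch or one cluster is equal to $X$. Clusters which touch are replaced by their union, and their budgets are added. The process stops when a cluster is equal to $X$. Every phase ends, since $X$ is compact. There are finitely many phases, since each merger reduces the number of clusters. Let $S$ be the final value of the clock.

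\paragraph{The duration of the process}

\begin{prop}\label{pr:duration}
The inequality $L(\Omega)\leq\ell_\Omega$ holds throughout. Up to clock time $s$, the total increase of radius in the pauses is at most $\ell_0e^s/2\pi$. Moreover,
$$S\geq\frac12\log\frac{n}{R^2N^2}-C .$$
\end{prop}

\begin{proof}
During a phase, each cluster stays at distance at least $R$ from the singular vertices of the other clusters. So proposition \ref{pr:parallel} applies up to the end of the phase. If the cluster becomes equal to $X$, we apply it before that moment and take a limit.

Consider the differences $\ell_\Omega-L(\Omega)$. In a run, when the radii of $\Omega$ increase by $t$, its budget increases by $k_\Omega t$. By (\ref{eq:k}), its perimeter increases by at most $k_\Omega t$. In a pause, when the radii of $\Omega_*$ increase by $t$, its perimeter decreases by at least $2\pi t$. At a merger the budgets add, and the perimeter is subadditive.

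Thus all these differences stay non-negative. Their sum never decreases, and it increases by at least $2\pi t$ in a pause of radial length $t$. It is bounded by the total budget, which is at most $\ell_0e^s$. This proves the first two claims.

In a run, the area covered by the clusters grows at the rate
$$\sum_{\Omega\ \rm active}L(\Omega)\frac{\ell_\Omega}{k_\Omega}\leq64\,\ell_0^2e^{2s}.$$
The runs therefore cover an area at most $32\,\ell_0^2e^{2S}$. The pauses cover at most $\ell_0^2e^{2S}/2\pi$. Adding the initial area,
$$\frac{\sqrt3}{4}(2n-4)=\area(X)\leq34\,\ell_0^2e^{2S}.$$
This gives the last claim.
\end{proof}

\paragraph{The gain}

During a run, define the {\bf gain}
$$G=\sum_{\Omega\ \rm active}\Big(\frac{\pi}{3}m(\Omega)a_\Omega-k_\Omega a_\Omega^2\Big).$$
It is a function of $s$, defined outside a finite subset of $[0,S]$. We say that the time $s$ is {\bf balanced} if every cluster has charge $0$ or $1$. The coefficient in theorem \ref{tm:main} comes from the next proposition, which depends on the charges being integers.

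\begin{prop}\label{pr:gain}
We always have $G\geq11\pi/5$. If the time is not balanced, then $G\geq11\pi/5+\pi/60$.
\end{prop}

\begin{proof}
An active cluster $\Omega\neq\Omega_*$ contributes $\frac{\pi}{60}(2q(\Omega)-1)>0$. The clusters other than $\Omega_*$ have total charge $12-Q$. So together they contribute
$$\frac{\pi}{60}(12-Q+\nu),\qquad\text{where}\quad\nu=\sum_{\Omega\neq\Omega_*,\ q(\Omega)\geq1}(q(\Omega)-1)+\sum_{\Omega\neq\Omega_*,\ q(\Omega)<0}|q(\Omega)| .$$

If $Q\leq-121$, this is at least $133\pi/60=11\pi/5+\pi/60$. If $Q\geq6$ and $Q\neq12$, then $\Omega_*$ alone contributes at least $8\pi/3-1$, which is larger than $133\pi/60$.

If $-120\leq Q\leq5$, then $\Omega_*$ contributes
$$\frac{\pi(12-Q)^2}{12(6-Q)}=2\pi+\frac{\pi Q^2}{12(6-Q)},$$
and therefore
$$G=\frac{11\pi}{5}+\frac{\pi Q(Q-1)}{10(6-Q)}+\frac{\pi\nu}{60}.$$
The middle term vanishes for $Q\in\{0,1\}$, and is at least $\pi/35$ for the other integers $Q\leq5$. The integer $\nu\geq0$ vanishes exactly when all the other clusters have charge $0$ or $1$.
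\end{proof}

\paragraph{The test function}

\begin{lemma}\label{lm:growth}
For each $R\geq2$ there is a Lipschitz function $u$, constant on $B(z,R)$ for each $z\in Z$, such that
$$J(u)\geq\frac{11\pi}{10}\log\frac{n}{R^2N^2}-C,\qquad \int_X|\nabla u|^3\leq \frac{CN}{R}.$$
The term $\pi S'/60$ can be added to the right-hand side of the first inequality, where $S'$ is the measure of the set of times which are not balanced.
\end{lemma}

\begin{proof}
Consider a run, lasting from $s_1$ to $s_2$, and one of its active clusters $\Omega(s)$, with parameters $k,a$ and budget $\ell(s)$. Let $t(s)=(\ell(s)-\ell(s_1))/k$, so that $\Omega(s)=\Omega(s_1)^{t(s)}$. Define a Lipschitz function $\phi$ as follows:
\begin{itemize}
\item $\phi=a(s_2-s)$ at the points at distance $t(s)$ from $\Omega(s_1)$, for $s_1\leq s\leq s_2$;
\item $\phi=0$ outside $\Omega(s_2)$.
\end{itemize}
This function is equal to $a(s_2-s_1)$ on $\Omega(s_1)$, and it vanishes on the other clusters of the run. It is therefore constant on each $B(z,R)$, and
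$$\sum_{z\in Z}m_z\phi(z)=m(\Omega)\,a\,(s_2-s_1).$$
Its gradient is supported in the collar $\Omega(s_2)\setminus\Omega(s_1)$, and has norm $|a|k/\ell(s)$ at distance $t(s)$. We have $dt=\ell\,ds/k$ and $L(\Omega(s))\leq\ell(s)$. So proposition \ref{pr:parallel} gives
$$\int_X|\nabla\phi|^2\leq ka^2(s_2-s_1),\qquad\int_X|\nabla\phi|^3\leq|a|^3k^2\int_{s_1}^{s_2}\frac{ds}{\ell(s)}\leq C\Big(\frac1{\ell(s_1)}-\frac1{\ell(s_2)}\Big).$$

Let $u$ be the sum of these functions over all the runs and all their active clusters. The collars are disjoint up to null sets, so the integrals add. By proposition \ref{pr:gain},
$$J(u)\geq\int_0^SG\,ds\geq\frac{11\pi}{5}S+\frac{\pi}{60}S'.$$
Proposition \ref{pr:duration} now gives the bound on $J(u)$.

The sum $\sum_\Omega1/\ell_\Omega$ over all the clusters is initially at most $N/R$. It is constant in pauses and decreases at mergers. Its total decrease in the runs is thus at most $N/R$, which gives the bound on $\int_X|\nabla u|^3$.
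\end{proof}

\section{Truncated tetrahedra}

This section is independent of sections 2 to 4. Its purpose is the lower bound.

\begin{lemma}\label{lm:examples}
For all $n\geq4$, $V_n\geq 2vn-\frac{11\pi}{10}\log n-C$.
\end{lemma}

We may suppose that $n$ is large.

\paragraph{The surfaces}

Take a regular Euclidean tetrahedron of side $3b$, where $b$ is an integer. At its four corners, cut off regular tetrahedra of sides
$$b_1=b+x+y+z,\quad b_2=b+x-y-z,\quad b_3=b-x+y-z,\quad b_4=b-x-y+z,$$
where $x,y,z$ are integers such that $|b_j-b|\leq b/10$. The boundary $X$ of the remaining solid is tiled by $36b^2-2\sum b_j^2$ unit equilateral triangles. The twelve corners have degree $5$, and the other vertices have degree $6$. The number of vertices is
$$n'=18b^2-\sum b_j^2+2=14b^2+2-4(x^2+y^2+z^2).$$

Given $n$, let $b$ be the least positive integer such that $M:=14b^2+2-n\geq0$. Then $M<28b$. Let $\mu$ be the least positive integer with $\mu\equiv1\pmod4$ and $4\mu\geq M$. By Legendre's three-square theorem, we can write $\mu=x^2+y^2+z^2$. These integers are $O(\sqrt b)$, so they are admissible for large $n$. We obtain
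$$n-16\leq n'\leq n,\qquad\log b=\tfrac12\log n+O(1).$$

Let $p$ be the center of one face of the original tetrahedron. It is a vertex of the tiling. In this section, $Z$ consists of $p$ and the twelve corners, and $\rho$ is the distance to $Z$ in $X$. The faces of the solid have angles $\pi/3$ or $2\pi/3$, and sides between $0.8b$ and $1.2b$. This has two consequences:
\begin{itemize}
\item the balls of radius $b/4$ about the points of $Z$ are disjoint, and each is a ball about the apex of a Euclidean cone;
\item for a small constant $c$, each ball $B(w,c\rho(w))$ meets at most one edge of the solid, and is a Euclidean disk.
\end{itemize}
Polar coordinates about $Z$ also show that $\area\{\rho\leq r\}\leq Cr^2$, so that $\int_{\rho\geq1}\rho^{-3}\leq C$.

\paragraph{The conformal map}

Let $f:X\to\C\cup\{\infty\}$ be a conformal isomorphism with $f(p)=\infty$. In a local isometric coordinate $w$ on $X\setminus Z$, put $g=f''/f'$. The function $|g|$ does not depend on the coordinate.

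We use two classical facts about a univalent function $F$ on the unit disk (see \cite[Chapter 2]{duren}). Both hold for $|\zeta|\leq1/2$, with absolute constants.
\begin{itemize}
\item If $F$ is holomorphic, then $F''/F'$ and its derivative are bounded. This follows from Koebe's distortion theorem.
\item If $F$ has a pole at $0$, then $\zeta F''/F'=-2+O(|\zeta|)$. This follows from the area theorem: up to a constant factor, $F=\zeta^{-1}+\sum_{j\geq0} a_j\zeta^j$ with $\sum j|a_j|^2\leq1$.
\end{itemize}
The first fact, applied to the disks $B(w,c\rho(w))$, gives
\begin{equation}\label{eq:koebe}
|g|\leq C/\rho,\qquad|g'|\leq C/\rho^2 .
\end{equation}

\begin{prop}\label{pr:energy}
$\displaystyle\int_{\rho\geq1}|g|^2=\frac{44\pi}{5}\log b+O(1)$.
\end{prop}

\begin{proof}
Consider a point of $Z$, with cone angle $2\pi\beta$. Let $w$ be a flat, possibly multivalued, coordinate centered there. Then $\zeta=(4w/b)^{1/\beta}$ maps the ball of radius $b/4$ conformally onto the unit disk. Writing $f=F(\zeta)$, we get
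$$g=\frac1w\Big(\frac1\beta-1+\frac1\beta\,\frac{\zeta F''}{F'}\Big).$$
For $|\zeta|\leq1/2$, we thus have $wg=1/5+O(|\zeta|)$ at a corner, where $\beta=5/6$. At $p$, where $\beta=1$, we have $wg=-2+O(|\zeta|)$.

The error terms have bounded integrals against $d|w|/|w|$. So each corner contributes $\frac{5\pi}{3}\cdot\frac1{25}\log b+O(1)$, and $p$ contributes $8\pi\log b+O(1)$. On the rest of $X$ we have $\rho\geq cb$, and the integral is bounded by (\ref{eq:koebe}). Finally $12\cdot\frac{\pi}{15}+8\pi=\frac{44\pi}{5}$.
\end{proof}

\paragraph{The polyhedra}

\begin{proof}[Proof of lemma \ref{lm:examples}]
Let $P$ be the convex hull in $H^3$ of the images by $f$ of the $n'$ vertices. Call a unit triangle $t$ {\it good} if $\rho\geq R_0$ at its center, where $R_0$ is a large constant. All the triangles but a bounded number are good. For a good triangle $t$, let $\hat t\subset\C$ be the straight triangle spanned by the images of its vertices.

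Choose the coordinate $w$ with its origin at the center of $t$, and evaluate $g$ and $\rho$ there. By (\ref{eq:koebe}), for $|w|\leq10$,
\begin{equation}\label{eq:expand}
\frac{f(w)-f(0)}{f'(0)}=w+\frac{g}{2}w^2+O(\rho^{-2}).
\end{equation}

We first check that the triangles $\hat t$ have disjoint interiors. If $R_0$ is large, the map (\ref{eq:expand}) is uniformly close to the identity. By Rouch\'e's theorem, $\hat t$ then lies in the image by $f$ of the unit disk about the center of $t$. Since $f$ is injective, $\hat t$ can meet $\hat t'$ only if $t'\subset\{|w|\leq3\}$. In that disk, (\ref{eq:expand}) moves the vertices of the regular lattice only slightly, and a small perturbation keeps the interiors of the triangles disjoint.

The ideal tetrahedra with apex $\infty$ over the triangles $\hat t$ therefore have disjoint interiors, and they lie in $P$. Let $\pi/3+\delta_{t,i}$ be the angles of $\hat t$. We obtain
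$$\vol(P)\geq\sum_{t\ \rm good}\big(v-\Phi(\delta_t)\big).$$

Let $w_1,w_2,w_3$ be the vertices of $t$. They have modulus $1/\sqrt3$ and sum $0$. By (\ref{eq:expand}), the side of $\hat t$ opposite to $f(w_i)$ has length
$$|f'(0)|\Big(1-\frac12\operatorname{Re}(gw_i)+O(\rho^{-2})\Big).$$
In particular $\delta_t=O(\rho^{-1})$, and $\log\sin(\pi/3+\delta_{t,i})=\log\sin(\pi/3)+\delta_{t,i}/\sqrt3+O(\rho^{-2})$. Both the $\delta_{t,i}$ and the $\operatorname{Re}(gw_i)$ have sum zero, so the law of sines gives
$$\delta_{t,i}=-\frac{\sqrt3}{2}\operatorname{Re}(gw_i)+O(\rho^{-2}).$$
Since $\sum_i(\operatorname{Re}(gw_i))^2=|g|^2/2$, we have $|\delta_t|^2=\frac38|g|^2+O(\rho^{-3})$. The area of $t$ is $\sqrt3/4$, so (\ref{eq:taylor}) and (\ref{eq:koebe}) give
$$\Phi(\delta_t)=\frac{\sqrt3}{16}|g|^2+O(\rho^{-3})=\frac14\int_t|g|^2+O(\rho^{-3}).$$
The error terms have a bounded sum. By proposition \ref{pr:energy},
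$$V_n\geq\vol(P)\geq2vn'-\frac{11\pi}{5}\log b-C\geq2vn-\frac{11\pi}{10}\log n-C .$$
\end{proof}

\section{Polyhedra of maximal volume}

\paragraph{Proof of theorem \ref{tm:main}}

Let $P$ be any ideal polyhedron with $n$ vertices, with the notation of sections 1 to 4. Apply lemma \ref{lm:dual} to the function given by lemma \ref{lm:growth}:
$$D(P)\geq\frac{11\pi}{10}\log n+c_1N-\frac{CN}{R}-\frac{11\pi}{5}\log(RN)+\frac{\pi}{60}S'-C .$$
The constants do not depend on $R$. Fix $R\geq2$ once and for all so that $C/R\leq c_1/2$. Since $\frac{11\pi}{5}\log N\leq c_1N/4+C$, we get
\begin{equation}\label{eq:final}
D(P)\geq\frac{11\pi}{10}\log n+\frac{c_1}{4}N+\frac{\pi}{60}S'-C .
\end{equation}
Hence $\vol(P)\leq2vn-\frac{11\pi}{10}\log n+C$. The opposite inequality for $V_n$ is lemma \ref{lm:examples}. \qed

\paragraph{Proof of theorem \ref{tm:shape}}

Suppose that $\vol(P)\geq V_n-E$. In this proof, ``bounded'' means bounded in terms of $E$. By lemma \ref{lm:examples} and (\ref{eq:final}), both $N$ and $S'$ are bounded. This bounds the number of vertices of non-zero charge. By proposition \ref{pr:core}, it also bounds the number of diagonals.

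By proposition \ref{pr:duration}, $\frac12\log n-S$ is bounded from above. For large $n$ we can therefore choose balanced times $s_0<s_1$ with
$$s_0\leq S'+1,\qquad s_1\geq S-S'-1 .$$

Up to time $s_0$, the radii grow at speed at most $64\ell_0e^{s_0}$ in the runs, and by at most $\ell_0e^{s_0}/2\pi$ in the pauses. So each cluster at time $s_0$ is a connected union of at most $N$ balls of bounded radius, and has bounded diameter. We group the vertices of non-zero charge according to these clusters. Since $s_0$ is balanced, twelve groups have charge $1$ and the others have charge $0$.

Clusters never split, and $s_1$ is balanced, so the twelve groups lie in distinct clusters until time $s_1$. Between $s_0$ and $s_1$, each of them therefore lies in a cluster of charge $1$. Such a cluster is active with $k_\Omega=5\pi/3$, whether or not it contains $p$. Its budget at time $s$ is thus at least $Re^{s-s_0}$. At time $s_1$, the balls centered at the vertices of the group have radius at least
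$$\frac{3R}{5\pi}\big(e^{s_1-s_0}-1\big),$$
which is at least $\sqrt n/K$ for a bounded $K$ and large $n$. Distinct clusters are disjoint, so the twelve groups are at least this far apart. \qed

\section{Remarks}

\paragraph{Triangulations of the ball}

For large $n$, Sleator, Tarjan and Thurston \cite{stt} found triangulated spheres with $n$ vertices which cannot be filled with fewer than $2n-10$ tetrahedra. Comparing volumes gave them the bound $2n-O(\log n)$, and a finer argument removed the logarithm. Theorem \ref{tm:main} shows that no choice of convex polyhedron avoids this second step: the quotient $\vol(P)/v$ is always at most $2n-3.4\log n+O(1)$.

\paragraph{The constant term}

For the regular ideal tetrahedron, octahedron and icosahedron, the quantity $\vol(P)-2vn+\frac{11\pi}{10}\log n$ is approximately $-2.31$, $-2.32$ and $-2.24$. We have not proved that $V_n-2vn+\frac{11\pi}{10}\log n$ converges. Nor do our arguments decide whether, for an exact maximizer, each of the twelve groups in theorem \ref{tm:shape} is a single vertex and the groups of charge $0$ are absent.

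\end{document}
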